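\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\lie}{\mathfrak}
\newcommand{\XF}{\mathfrak{X}_F}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\AGG}{\mathrm{A}\mathbb{G}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\st}{\;|\;}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
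\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Singular multifiltered manifolds]{On the tangent groupoid of a singular multifiltered manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58H05; Secondary: 22A22, 53C12, 53C17}
\keywords{Tangent groupoid; Lie groupoids; singular filtrations}

\begin{document}

\begin{abstract}
The tangent groupoid of a filtered manifold is a Lie groupoid. This is no longer so if the filtration is singular, or if it has $\nu\geq2$ parameters. We show that for $\nu\leq 2$ the tangent groupoid is nevertheless the quotient of a Hausdorff Lie groupoid with the same units. The only hypothesis, which is also necessary, is that the osculating groups have bounded dimension. The range $\nu\leq2$ is optimal: for each $\nu\geq3$ we give a counterexample in which the filtration consists of analytic subbundles.
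\end{abstract}

\maketitle

\section{Introduction}

A Lie filtration $H^1\leq\cdots\leq H^N=TM$ by subbundles determines a deformation
\[
 \TT_HM=(M\times M)\times\RR^\times\;\sqcup\;T_HM\times\{0\}
\]
of the pair groupoid to a bundle of nilpotent groups. It generalizes the tangent groupoid of Connes \cite{Con}. The main theorem of van Erp and Yuncken \cite{vEY} is that $\TT_HM$ is canonically a Lie groupoid. For other constructions see \cite{CP,HH,Moh21}.

Many operators of interest do not fit this framework. Vector fields satisfying H\"ormander's condition generate modules whose rank may jump. One may also wish to measure the order of an operator in several ways at once, and then the deformation parameter $t$ ranges over $\RR^\nu$.

Tangent groupoids have been introduced in both situations. For singular filtrations, Androulidakis, Mohsen and Yuncken \cite{AMY} use the holonomy groupoid \cite{AS} of a singular foliation on $M\times\RR_+$. Mohsen \cite{Moh22} blows up the space of units to obtain a locally compact Hausdorff groupoid. His construction is extended to several parameters in \cite{Moh26}, and to arbitrary Lie groupoids by Le Breton \cite{LB}. In general none of these groupoids is a manifold.

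The purpose of this paper is to determine when there is a Lie groupoid behind these deformations. We keep the space of units $M\times\RR^\nu$, and allow some extra isotropy.

\subsection{Statement of results}

Throughout, $M$ is a connected smooth manifold of dimension $n\geq1$. We give $\NN^\nu=\{0,1,\dots\}^\nu$ the product order and write $|k|=\sum_a k_a$.

\begin{definition}
A \emph{$\nu$-filtration} of depth $N$ is an increasing family $(F^k)_{k\in\NN^\nu}$ of $C^\infty(M)$-submodules of $\Gamma^\infty(TM)$, each locally finitely generated and closed under locally finite sums, such that
\[
 F^0=0,\qquad [F^k,F^l]\subseteq F^{k+l},\qquad F^k=\Gamma^\infty(TM)\ \text{ for }|k|\geq N.
\]
It is \emph{regular} if each $F^k$ is the module of sections of a subbundle.
\end{definition}

The filtered manifolds of \cite{vEY} are the regular $1$-filtrations. Any $\nu$-filtration has a nilpotent osculating Lie algebra $\lie t_x$ at each $x\in M$ (Section \ref{sec:osc}). Let $T_FM$ be the union of the corresponding simply connected groups. The \emph{tangent groupoid} is
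\[
 \TT_FM=(M\times M)\times(\RR^\nu\setminus0)\;\sqcup\;T_FM\times\{0\}.
\]
Its infinitesimal counterpart is the module
\begin{equation}\label{eq:XF}
 \XF=\{\XX\in\Gamma^\infty(TM\times\RR^\nu)\st \partial_t^k\XX|_{t=0}\in F^k\text{ for all }k\}.
\end{equation}
Outside the case treated in \cite{vEY}, the source fibres of $\TT_FM$ do not all have the same dimension (Proposition \ref{prop:isotropy}). So $\TT_FM$ cannot itself be a Lie groupoid, and we ask for the following.

\begin{definition}
A \emph{Lie model} for $F$ is a Hausdorff Lie groupoid $\GG$ over $M\times\RR^\nu$ such that
\begin{enumerate}
\item the anchor maps $\Gamma^\infty(\AGG)$ onto $\XF$;
\item the orbits are the sets $M\times\{t\}$, $t\neq0$, and the points of $M\times\{0\}$;
\item the isotropy groups at $t=0$ are connected, simply connected and nilpotent.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
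Let $F$ be a $\nu$-filtration of $M$, with $\nu\leq2$.
\begin{enumerate}
\item $F$ has a Lie model if and only if $\sup_x\dim\lie t_x<\infty$. This condition always holds if $M$ is compact.
\item In that case there is a Lie model of the form
\[
 \GG=(M\times M\times K)\times(\RR^\nu\setminus0)\;\sqcup\;\GG_0\times\{0\},
\]
with $K$ a simply connected nilpotent Lie group. The action of $(\RR^\times)^\nu$ on $\RR^\nu$ lifts to a smooth action on $\GG$ by automorphisms.
\item Every Lie model has a canonical surjective morphism onto $\TT_FM$. The quotient smooth structure (diffeology) on $\TT_FM$ does not depend on the model. For a regular $1$-filtration it is the manifold structure of \cite{vEY}.
\end{enumerate}
\end{theorem}

No analyticity, genericity or constant rank is assumed. One would hope for the same statement with any number of parameters. This fails, even locally and even for Lie algebroids.

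\begin{theorem}\label{thm:counter}
For every $\nu\geq3$ there is a $\nu$-filtration of $\RR^2$ of depth $2$, by real analytic subbundles, such that on no neighbourhood of the origin in $\RR^2\times\RR^\nu$ is $\XF$ the image of the anchor of a Lie algebroid.
\end{theorem}

The obstruction disappears if one passes to polar coordinates in $t$ (Corollary \ref{cor:polar}).

The groupoid in Theorem \ref{thm:main} comes from a single equation,
\[
 \Phi(x,t)-g\,\Phi(y,t)=t_1^Nb_1+\cdots+t_\nu^Nb_\nu .
\]
Here $\Phi$ lists the iterated derivatives of an embedding of $M$ along generators of $\XF$, the element $g$ belongs to a free nilpotent group, and the $b_a$ are vectors. The solutions $(x,y,t,g,b)$ form a groupoid which is singular at $t=0$. We smooth it using the fact that the relations among $t_1^N,\dots,t_\nu^N$ form a free module, which is true exactly when $\nu\leq2$. No integration theorem for Lie algebroids is needed.

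Sections \ref{sec:osc}--\ref{sec:tangent} prove Theorem \ref{thm:main}, and Section \ref{sec:three} proves Theorem \ref{thm:counter}. In Section \ref{sec:adiabatic} we replace $M\times M$ by an arbitrary Lie groupoid, for $\nu=1$.

\begin{remark}
Whether a singular foliation is induced by a Lie algebroid is a question of Androulidakis and Zambon \cite{AZ}, and our theorems address it for the foliations $\XF$. Projective modules were integrated by Debord \cite{Deb}. An obstruction to algebroids of minimal rank is given in \cite{LLS}, and algebroids for vector fields with a prescribed order of vanishing are constructed in \cite{DHKQ}.

Several of our tools are borrowed. The use of free nilpotent groups goes back to Rothschild and Stein \cite{RS}. The map $\Phi$ is a truncated Chen--Fliess generating series \cite{Fli}. The universal property in Section \ref{sec:II} is modelled on that of dilatations of schemes \cite[\S3.2]{BLR}. The deformation complex in Section \ref{sec:three} is that of Crainic and Moerdijk \cite{CM}.
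\end{remark}

\section{The osculating groups}\label{sec:osc}

For a Lie groupoid $G$ with range $r$ and source $s$, we write $\mathrm AG$ for the restriction of $\ker ds$ to the units and $\rho=dr$ for the anchor. Brackets, including those of Lie algebras of groups, are computed with right-invariant vector fields.

Let $F$ be a $\nu$-filtration, and let $I_x$ be the ideal of functions vanishing at $x$. As in \cite{AMY} for $\nu=1$, put
\[
 \lie t_x=\bigoplus_k\lie t_x^k,\qquad
 \lie t^k_x=F^k\Big/\Big(I_xF^k+\sum_{l<k}F^l\Big).
\]
The summands are finite dimensional and vanish unless $1\leq|k|\leq N$. The formula $[fX,Y]=f[X,Y]-(Yf)X$ shows that the bracket of vector fields descends to $\lie t_x$. This graded nilpotent Lie algebra is the \emph{osculating Lie algebra}. Its dimension is locally bounded, hence bounded when $M$ is compact.

Choose representatives for a basis of each $\lie t_x^l$. By induction on $|k|$, those with $l\leq k$ span $F^k/I_xF^k$. By Nakayama's lemma, in the form \cite[Proposition 1.5]{AS}, elements of $F^k$ which span this quotient generate $F^k$ near $x$. Thus:
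\begin{equation}\label{eq:nakayama}
 \text{the representatives with $l\leq k$ generate $F^k$ near $x$.}
\end{equation}

\begin{lemma}\label{lem:fg}
If $d=\sup_x\dim\lie t_x$ is finite, then each $F^k$ is finitely generated.
\end{lemma}

\begin{proof}
By \eqref{eq:nakayama}, $M$ is covered by open sets on which $F^k$ has $d$ generators. Since $\dim M=n$, there is a locally finite refinement $(U_{ij})$, $0\leq i\leq n$, in which the sets with a given $i$ are disjoint. Let $X_{ij1},\dots,X_{ijd}\in F^k$ generate on $U_{ij}$, and choose $\chi_{ij}$ supported in $U_{ij}$ with $\sum\chi_{ij}^2=1$. If $X\in F^k$ equals $\sum_l f_{ijl}X_{ijl}$ on $U_{ij}$, then
\[
 X=\sum_{i,l}\Big(\sum_j\chi_{ij}f_{ijl}\Big)\Big(\sum_j\chi_{ij}X_{ijl}\Big).
\]
So the $(n+1)d$ fields $\sum_j\chi_{ij}X_{ijl}$ generate $F^k$.
\end{proof}

\section{The module of sections}

Write $\XX_k=\frac1{k!}\partial_t^k\XX|_{t=0}$, and define
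\[
 \ev_x:\XF\to\lie t_x,\qquad \XX\mapsto\sum_k\,(\text{class of $\XX_k$ in $\lie t_x^k$}).
\]

\begin{lemma}\label{lem:module}
The module $\XF$ is closed under brackets, and is generated over $C^\infty(M\times\RR^\nu)$ by the fields $t^kX$ with $X\in F^k$, $1\leq|k|\leq N$. The map $\ev_x$ is a surjective Lie algebra homomorphism, and $\ev_x(f\XX)=f(x,0)\ev_x(\XX)$.
\end{lemma}

\begin{proof}
Taylor's formula gives $\XX=\sum_{|k|<N}t^k\XX_k+\sum_{|k|=N}t^k\YY^{(k)}$ with $\YY^{(k)}$ smooth. Since $TM$ is spanned by finitely many vector fields, this gives the generators. The rest follows from $(f\XX)_k=\sum_{l\leq k}f_{k-l}\XX_l$ and $[\XX,\YY]_k=\sum_{l\leq k}[\XX_l,\YY_{k-l}]$.
\end{proof}

If $\GG$ is a Lie model, it follows that $\ev_x\circ\rho$ descends to a surjective homomorphism of Lie algebras
\begin{equation}\label{eq:onto}
 (\AGG)_{(x,0)}\longrightarrow\lie t_x .
\end{equation}
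In particular $\dim\lie t_x\leq\operatorname{rank}\AGG$. This proves the necessity in Theorem \ref{thm:main}(1).

\section{The Lie model I: A singular groupoid}\label{sec:I}

The construction makes no use of homogeneity, so we carry it out in greater generality. Let $\Lambda$ be a manifold, let $\kappa\in\{1,2\}$, and put
\[
 T=\Lambda\times\RR^\kappa,\qquad T_0=\Lambda\times\{0\},\qquad T^\times=T\setminus T_0 .
\]
A point $t\in T$ has coordinates $t_1,\dots,t_\kappa$ in the second factor. Fix $N\geq1$, put $f_a=t_a^N$, and consider the ideals $I=(t_1,\dots,t_\kappa)$ and $J=(f_1,\dots,f_\kappa)$ of $C^\infty(M\times T)$. Let $\cV=\Gamma^\infty(TM\times T)$.

\begin{theorem}\label{thm:general}
Let $Z_i\in I^{d_i}\cV$ for $i=1,\dots,m$, where $d_i\geq1$. Let $\lie X$ be the module generated by $J\cV$, the $Z_i$, and their iterated brackets. There is a Hausdorff Lie groupoid $\GG$ over $M\times T$, whose arrows preserve $t$, such that:
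\begin{enumerate}
\item $\rho(\Gamma^\infty(\AGG))=\lie X$;
\item over $T^\times$ it is $(M\times M\times K)\times T^\times$, with $K$ a connected, simply connected nilpotent Lie group;
\item over $T_0$ it is a bundle of connected, simply connected nilpotent Lie groups.
\end{enumerate}
\end{theorem}

The proof occupies this section and the next two.

Put $N'=\kappa(N-1)+1$, so that $I^{N'}\subseteq J$. Take letters $e_1,\dots,e_m$ of degrees $d_1,\dots,d_m$. Let $\cA$ be the free unital associative algebra on these letters, modulo the words of degree at least $N'$. Let $\lie n\subset\cA$ be the Lie algebra generated by the letters. For a word $u=e_{i_1}\cdots e_{i_k}$ of degree less than $N'$, let $Z_u$ be the differential operator $Z_{i_1}\cdots Z_{i_k}$, and extend linearly to $u\in\cA$. For $\xi\in\lie n$ the operator $Z_\xi$ is a vector field in $I\cV$. These fields and $J\cV$ generate $\lie X$.

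Choose an embedding $h:M\to\RR^p$. Put $W=\operatorname{Hom}(\cA,\RR^p)$ and define
\[
 \Phi:M\times T\to W,\qquad \Phi(x,t)(u)=(Z_uh)(x,t).
\]
Since $\Phi(x,t)(1)=h(x)$, each $\Phi(\cdot,t)$ is an injective immersion.

For $\xi\in\lie n$ define $\lambda(\xi)\in\operatorname{End}W$ by $(\lambda(\xi)w)(u)=w(\xi u)$. Then $\lambda$ is an injective anti-homomorphism, and its values are strictly triangular with respect to the degree. Hence $\xi\mapsto e^{\lambda(\xi)}$ is a diffeomorphism of $\lie n$ onto a unipotent group $\cN\subseteq GL(W)$.

For a $\kappa$-tuple $b$ of vectors we write $f\cdot b=\sum_af_ab_a$. Linear maps act on such tuples componentwise.

Given $y\in M$, $t\in T$ and $g=e^{\lambda(\xi)}$, let $\bar y=\bar y(y,t,g)$ be the image of $y$ under the time one flow of $Z_\xi(\cdot,t)$. It is defined on an open set containing $M\times T_0\times\cN$, and $\bar y=y$ when $t\in T_0$. The point of the definition of $\Phi$ is that, modulo $J$, it turns these flows into linear maps.

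\begin{lemma}\label{lem:flow}
There is a smooth $W^\kappa$-valued function $c$ on the domain of $\bar y$, vanishing at $g=1$, such that
\[
 \Phi(\bar y,t)-g\,\Phi(y,t)=f\cdot c(y,t,g).
\]
\end{lemma}

\begin{proof}
The difference $Z_\xi Z_uh-Z_{\xi u}h$ involves only words of degree at least $N'$. The $Z_i$ annihilate the $t_a$, so its components lie in $I^{N'}\subseteq J$. Therefore
\[
 Z_\xi\Phi-\lambda(\xi)\Phi=f\cdot P(x,t,\xi),
\]
with $P$ smooth and linear in $\xi$. Along the integral curve $y_\tau$ of $Z_\xi(\cdot,t)$ starting at $y$,
\[
 \frac d{d\tau}\,e^{(1-\tau)\lambda(\xi)}\Phi(y_\tau,t)=f\cdot e^{(1-\tau)\lambda(\xi)}P(y_\tau,t,\xi).
\]
Integrate from $0$ to $1$.
\end{proof}

Consider the Lie groupoid $\mathcal P=M\times M\times T\times(\cN\ltimes W^\kappa)$ over $M\times T$, with product
\[
 (x,y,t,g,b)(y,z,t,g',b')=(x,z,t,gg',b+gb').
\]
The set
\begin{equation}\label{eq:Z}
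 \cZ=\{(x,y,t,g,b)\in\mathcal P\st\Phi(x,t)-g\,\Phi(y,t)=f\cdot b\}
\end{equation}
is a closed subgroupoid containing all the units.

Over $T^\times$ it is an embedded submanifold, isomorphic to $(M\times M\times K)\times T^\times$. If $\kappa=1$, the equation determines $b$, and $K=\cN$. If $\kappa=2$, it determines $b$ from $f_1b_2-f_2b_1\in W$, and $K=\cN\ltimes W$.

For $t\in T_0$ the vector $\Phi(y,t)$ vanishes on all nonempty words, so it is fixed by $\cN$. The equation then says $x=y$, with no condition on $g$ or $b$.

\section{The Lie model II: Smooth structure}\label{sec:II}

\begin{definition}
A \emph{test map} is a smooth map $Y\to\mathcal P$ from a manifold, with values in $\cZ$, whose component $t:Y\to T$ is a submersion. Let $U\subseteq\cZ$ be open. A test map $\beta:\GG_U\to U$ is \emph{universal} if every test map into $U$ equals $\beta\circ\varphi$ for a unique smooth map $\varphi$.
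\end{definition}

For a vector $w$ put $f^\perp w=(-f_2w,f_1w)$ when $\kappa=2$. When $\kappa=1$ the variable $w$ is absent and $f^\perp w$ means $0$. The next lemma is the reason for the restriction $\kappa\leq2$.

\begin{lemma}\label{lem:koszul}
Let $t:Y\to T$ be a submersion, and let $b$ be a $\kappa$-tuple of smooth vector-valued functions on $Y$ with $f\cdot b=0$. Then $b=f^\perp w$ for a unique smooth $w$.
\end{lemma}

\begin{proof}
For $\kappa=1$ this holds because $\{t_1\neq0\}$ is dense. For $\kappa=2$ the functions $t_1,t_2$ are locally part of a coordinate system. The equation $t_2^Nb_2=-t_1^Nb_1$ shows that $\partial_{t_1}^jb_2=0$ on $\{t_1=0,\,t_2\neq0\}$ for $j<N$. By continuity this holds on all of $\{t_1=0\}$. So $b_2=t_1^Nw$ with $w$ smooth and unique, and then $b_1=-t_2^Nw$.
\end{proof}

\begin{proposition}\label{prop:universal}
There is a universal test map $\beta:\GG\to\cZ$, with $\GG$ a Hausdorff manifold. It is a diffeomorphism over $T^\times$, and $s\circ\beta$ is a submersion.
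\end{proposition}

\begin{proof}
Universal test maps are unique up to unique diffeomorphism, and they remain universal when restricted over a smaller open set. So if they exist over the members $U$ of a countable open cover of $\cZ$, they glue to a universal map. The glued manifold is Hausdorff, because $\cZ$ and each $\beta^{-1}(U)=\GG_U$ are Hausdorff. Over $T^\times$ the identity is universal. It remains to work near the arrows at a point $(x_0,t_0)\in M\times T_0$.

Choose a splitting $W=\RR^n\oplus W'$, with $\Phi=(\Phi_1,\Phi_2)$, such that $\Phi_1(\cdot,t_0)$ is a local diffeomorphism at $x_0$. Then $(x,t)\mapsto(\Phi_1(x,t),t)$ maps some neighbourhood $D$ of $(x_0,t_0)$ diffeomorphically onto $B\times T'$, with $B$ a ball and $T'\subseteq T$ open. On $D$ we have $\Phi_2=\gamma(\Phi_1,t)$ for a smooth $\gamma$. Since $B$ is convex,
\[
 \gamma(z',t)-\gamma(z,t)=E(z',z,t)(z'-z)
\]
with $E$ a smooth $\operatorname{Hom}(\RR^n,W')$-valued function.

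Let $U\subseteq\cZ$ be the open set where $\bar y$ is defined and both $(x,t)$ and $(\bar y,t)$ lie in $D$. It contains all arrows with source $(x_0,t_0)$. Put $z=\Phi_1(\bar y,t)$, and write $b-c=(v,v')$ with $v\in(\RR^n)^\kappa$ and $v'\in(W')^\kappa$. By Lemma \ref{lem:flow}, the equation of $\cZ$ reads $\Phi(x,t)-\Phi(\bar y,t)=f\cdot(b-c)$. Equivalently,
\begin{equation}\label{eq:local}
 \Phi_1(x,t)=z+f\cdot v,\qquad f\cdot(v'-Ev)=0,
\end{equation}
where $E=E(z+f\cdot v,z,t)$.

Let $\GG_U$ be the open set of all
\begin{equation}\label{eq:chart}
 (y,t,g,v,w)\in M\times T\times\cN\times(\RR^n)^\kappa\times(W')^{\kappa-1}
\end{equation}
such that $\bar y$ is defined, $(\bar y,t)\in D$ and $z+f\cdot v\in B$. Define $\beta(y,t,g,v,w)=(x,y,t,g,b)$, with $(x,t)\in D$, by
\begin{equation}\label{eq:beta}
 \Phi_1(x,t)=z+f\cdot v,\qquad b=c+(v,\;Ev+f^\perp w).
\end{equation}
By \eqref{eq:local} this is a test map into $U$, and $s\circ\beta=(y,t)$ is a submersion.

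For any test map $Y\to U$, the quantities $y,t,g,v,v'$ are smooth functions on $Y$. By \eqref{eq:local} and Lemma \ref{lem:koszul}, $v'-Ev=f^\perp w$ for a unique smooth $w$. Then $(y,t,g,v,w)$ is the unique smooth lift to $\GG_U$.
\end{proof}

\begin{proposition}
The manifold $\GG$ is a Lie groupoid over $M\times T$, and $\beta:\GG\to\mathcal P$ is a morphism.
\end{proposition}

\begin{proof}
Define range and source on $\GG$ by composing with $\beta$. The source is a submersion, so the spaces $\GG^{(j)}$ of composable $j$-tuples are manifolds, and their projections to $T$ are submersions. The unit, inverse and product of $\cZ$ thus give test maps from $M\times T$, $\GG$ and $\GG^{(2)}$. By universality these lift to smooth maps into $\GG$. The groupoid axioms hold over $T^\times$, which gives a dense subset of each $\GG^{(j)}$. As $\GG$ is Hausdorff, they hold everywhere.
\end{proof}

\section{The Lie model III: Lie algebroid}

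Part (2) of Theorem \ref{thm:general} is now proved. We read off the other two parts from the charts \eqref{eq:chart}.

The units are given by $g=1$, $v=0$, $w=0$. So a local section of $\AGG$ is a triple $(\xi,v,w)$ of functions of $(y,t)$. The Lie algebroid of $\mathcal P$ is $TM\oplus\lie g$, where $\lie g$ is the Lie algebra of the nilpotent group $\cN\ltimes W^\kappa$. Differentiating \eqref{eq:beta} at the units shows that $\beta_*(\xi,v,w)$ has $TM$-component
\begin{equation}\label{eq:anchor}
 \rho(\xi,v,w)=Z_\xi+\sum_af_a\,(d_y\Phi_1)^{-1}v_a
\end{equation}
and $\lie g$-component
\begin{equation}\label{eq:gpart}
 \big(\lambda(\xi),\;\dot c(\xi)+(v,\,Ev+f^\perp w)\big).
\end{equation}
Here $\dot c$ is the derivative of $c$ with respect to $\xi$ at $\xi=0$.

By \eqref{eq:anchor}, the image of the anchor agrees with $\lie X$ near each point of $M\times T_0$. Over $T^\times$ both consist of all vector fields tangent to $M$. A partition of unity gives part (1).

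The isotropy group at a point of $M\times T_0$ is the whole source fibre. By \eqref{eq:chart} it is diffeomorphic to a Euclidean space. The following lemma therefore completes the proof of Theorem \ref{thm:general}.

\begin{lemma}
The isotropy Lie algebras of $\GG$ over $T_0$ are nilpotent.
\end{lemma}

\begin{proof}
The bracket on sections of $TM\oplus\lie g$ is
\[
 [(X,\zeta),(X',\zeta')]=([X,X'],\;X\zeta'-X'\zeta+[\zeta,\zeta']).
\]
Let $\lie g=\lie g^1\supseteq\lie g^2\supseteq\cdots$ be the lower central series, and put
\[
 \mathcal E^j=I^j\cV\;\oplus\;\sum_{l=1}^jI^{j-l}\,C^\infty(M\times T,\lie g^l).
\]
Then $[\mathcal E^1,\mathcal E^j]\subseteq\mathcal E^{j+1}$, and $\beta_*$ takes sections into $\mathcal E^1$ by \eqref{eq:anchor}. Since $\lie g$ is nilpotent, there is a $j$ for which all elements of $\mathcal E^j$ have components in $I^{N+1}$.

Let $(\xi,v,w)$ be an iterated bracket of $j$ sections of $\AGG$. From \eqref{eq:gpart} we find in turn that $\xi$, $v$ and $f^\perp w$ have components in $I^{N+1}$. Hence $\xi$ and $v$ vanish over $T_0$. Applying $\partial_{t_1}^N$ to $t_1^Nw$ shows that $w$ does too.
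\end{proof}

\section{The tangent groupoid}\label{sec:tangent}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1) and (2)]
Suppose that $\dim\lie t_x$ is bounded. By Lemmas \ref{lem:fg} and \ref{lem:module}, $\XF$ has finitely many generators $Z_i=t^{k_i}X_i$, with $X_i\in F^{k_i}$ and $k_i\in\NN^\nu\setminus0$. It is closed under brackets and contains $t_a^N\cV$ for each $a$. Apply Theorem \ref{thm:general} with $\Lambda$ a point, $\kappa=\nu$ and $d_i=|k_i|$. This gives a Lie model of the stated form.

For $\mu\in(\RR^\times)^\nu$ define $\delta_\mu\in GL(W)$ by $(\delta_\mu w)(u)=\mu^{k(u)}w(u)$, where $k(u)$ is the sum of the weights $k_i$ of the letters of the word $u$. Then $\Phi(x,\mu t)=\delta_\mu\Phi(x,t)$ and $\delta_\mu\lambda(e_i)\delta_\mu^{-1}=\mu^{-k_i}\lambda(e_i)$. So
\[
 (x,y,t,g,b)\mapsto\big(x,\,y,\,\mu t,\,\delta_\mu g\delta_\mu^{-1},\,(\mu_a^{-N}\delta_\mu b_a)_a\big)
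\]
is an action on $\cZ$ by automorphisms. It gives a test map $(\RR^\times)^\nu\times\GG\to\cZ$, which lifts smoothly to $\GG$. By density the lift is again an action by automorphisms.
\end{proof}

Now let $\GG$ be any Lie model. Define $q:\GG\to\TT_FM$ by range and source when $t\neq0$, and by integrating \eqref{eq:onto} when $t=0$. This is a surjective groupoid morphism, equal to the identity on units. The quotient smooth structure is defined as follows: a map from an open subset of a Euclidean space to $\TT_FM$ is smooth if it is locally $q\circ\varphi$, with $\varphi$ a smooth map into $\GG$.

\begin{proof}[Proof of Theorem \ref{thm:main}, part (3)]
Let $(\GG',q')$ be a second model. By symmetry, it suffices to find near each $g\in\GG$ a smooth map $\psi$ into $\GG'$ with $q'\psi=q$. Over $t\neq0$ this is possible because $q'$ is a surjective submersion there.

Let $g$ have source $(x,0)$. Choose sections $a_1,\dots,a_d$ of $\AGG$ forming a basis at $(x,0)$, and sections $a_j'$ of $\AGG'$ with $\rho(a_j')=\rho(a_j)$. For $v\in\RR^d$, let $\chi(y,t,v)$ be the image of the unit $(y,t)$ under the time one flow of the right-invariant field $\sum v_ja_j$. Define $\chi'$ likewise. Both maps are defined near $\{(x,0)\}\times\RR^d$.

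We have $q\chi=q'\chi'$. Indeed, for $t\neq0$ both sides are given by the flow of $\sum v_j\rho(a_j)$, and for $t=0$ both equal $\exp\big(\sum v_j\ev_y\rho(a_j)\big)$. Moreover $s\chi(y,t,v)=(y,t)$, and $\chi(x,0,\cdot)$ is the exponential map of a simply connected nilpotent group, hence a diffeomorphism. So $\chi$ has a smooth local inverse near $g$, and we take $\psi=\chi'\chi^{-1}$.

Finally, let $F$ be a regular $1$-filtration. By \cite[Sections 5--8]{vEY}, $\TT_FM$ is a Lie groupoid whose algebroid has module of sections \eqref{eq:XF}, with restriction to $t=0$ given by the maps $\ev_x$. It is Hausdorff, since two distinct arrows with the same range and source lie in one of the exponential charts of \cite{vEY}. So it is a Lie model, and its map $q$ is the identity.
\end{proof}

The group $K$ cannot be dispensed with.

\begin{proposition}\label{prop:isotropy}
In any Lie model, the isotropy groups at $t\neq0$ have dimension at least $\sup_x\dim\lie t_x-n$. This number is positive unless $F$ is a regular $1$-filtration.
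\end{proposition}

\begin{proof}
These groups have dimension $\operatorname{rank}\AGG-n$, so the bound follows from \eqref{eq:onto}.

For a $1$-filtration, evaluation at $x$ maps $\lie t_x^i$ onto $F^i(x)/F^{i-1}(x)$, where $F^i(x)\subseteq T_xM$ is the space of values. Hence $\dim\lie t_x\geq n$. If equality holds, the representatives in \eqref{eq:nakayama} are linearly independent at $x$, so $F$ is regular near $x$. For a $\nu$-filtration, apply the inequality to the $1$-filtration indexed by each coordinate axis of $\NN^\nu$. This gives $\dim\lie t_x\geq\nu n$.
\end{proof}

\begin{example}
For $\nu=1$ our construction gives $\dim K=\dim\lie n$. This is the best possible bound in terms of $N$ and the degrees $d_i<N$ of the generators. To see this, represent $\lie n$ faithfully by linear vector fields on some $\RR^n$. For $i<N$ let $F^i$ be generated by the fields of degree at most $i$. Taking linear parts at the origin identifies $\bigoplus_{i<N}\lie t_0^i$ with $\lie n$, while $\lie t_0^N=T_0\RR^n$. So every Lie model has isotropy of dimension at least $\dim\lie n$.
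\end{example}

\begin{corollary}\label{cor:polar}
Let $F$ be a $\nu$-filtration with $\dim\lie t_x$ bounded, where $\nu$ is arbitrary. Let $\lie X$ be the module on $M\times S^{\nu-1}\times\RR$ generated by the pullback of $\XF$ under $(\omega,\tau)\mapsto t=\tau\omega$. Then the conclusions of Theorem \ref{thm:general} hold for $\lie X$, with $\Lambda=S^{\nu-1}$ and $\kappa=1$.
\end{corollary}

\begin{proof}
The module is closed under brackets and is generated by finitely many fields $\tau^{|k_i|}\omega^{k_i}X_i$. It contains $\tau^N\omega_a^N\cV$ for each $a$. The $\omega_a$ have no common zero, so it contains $\tau^N\cV$.
\end{proof}

\section{Three or more parameters}\label{sec:three}

We now prove Theorem \ref{thm:counter}. The idea is that, for $\nu\geq3$, the deformations of a Lie algebroid can move the underlying filtration in only finitely many directions. On the other hand, each derivation of the field $\RR$ deforms the Taylor series of the algebroid.

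Fix $\nu\geq3$. Let $u(x_1,x_2)$ be an everywhere convergent real power series whose coefficients are algebraically independent over $\QQ$. Such coefficients can be chosen one at a time, as small as we please. Put
\[
 X_1=\partial_1,\qquad X_2=\partial_2,\qquad X_a=\partial_1+u\,\partial_2\quad(3\leq a\leq\nu).
\]
Let $F^k=C^\infty(\RR^2)X_a$ when $k$ is the $a$th basis vector, and let $F^k=\Gamma^\infty(T\RR^2)$ when $|k|\geq2$. This is a $\nu$-filtration by analytic subbundles.

Suppose that, near the origin, $\XF$ is generated by the anchors $\rho_1,\dots,\rho_d$ of a frame of a Lie algebroid. We will reach a contradiction.

\subsection{The deformation complex}

Replace all functions by their Taylor series at the origin. Let $R=\RR[[t_1,\dots,t_\nu]]$, with maximal ideal $\lie m$. Put $B=R[[x_1,x_2]]$ and $\Theta=B\partial_1\oplus B\partial_2$. Then
\begin{equation}\label{eq:formal}
 \widehat{\lie X}:=\sum_jB\rho_j=\sum_aB\,t_aX_a+\lie m^2\Theta .
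\end{equation}
Let $\Omega$ be the exterior algebra over $B$ on the dual frame $\varepsilon^1,\dots,\varepsilon^d$. The Chevalley--Eilenberg differential of the algebroid is an $R$-linear derivation $Q$ of $\Omega$ of degree one, with
\[
 Q^2=0,\qquad Q\varphi=\sum_j\rho_j(\varphi)\varepsilon^j\quad(\varphi\in B).
\]
Let $C$ be the free $\Omega$-module of derivations spanned by the $\partial/\partial x_i$ and $\partial/\partial\varepsilon^j$. Let $C^p$ consist of those of degree $p-1$, so that $C^p=0$ for $p<0$. The graded commutator $\delta=[Q,\cdot\,]$ makes $C$ a bounded complex of $R$-modules, and
\[
 \delta(\omega D)=(Q\omega)D+(-1)^{|\omega|}\omega\,\delta D.
\]

For $S\subseteq\{1,\dots,\nu\}$ put $R_S=R[t_a^{-1}:a\in S]$. Define $\Omega_S$ and $C_S$ by replacing $B$ with $R_S[[x_1,x_2]]$. Let $\cJ$ be the ideal generated by $x_1,x_2,Qx_1,Qx_2$, in $\Omega$ or in $\Omega_S$. It is stable under $Q$. Thus $\bar C=C/\cJ C$ is a complex of finitely generated $R$-modules, and
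\[
 C_S/\cJ C_S=\bar C\otimes_RR_S.
\]

\begin{lemma}\label{lem:poincare}
If $S\neq\emptyset$, the map $C_S\to\bar C\otimes_RR_S$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By \eqref{eq:formal}, the anchor is surjective over $R_S[[x_1,x_2]]$. Choose sections $s_1,s_2$ with anchors $\partial_1,\partial_2$, and let $\iota$ be contraction of $\Omega_S$ with $x_1s_1+x_2s_2$. Then $\iota x_i=0$ and $\iota Qx_i=x_i$. So the derivation $L_0=Q\iota+\iota Q$ fixes the four generators of $\cJ$.

Let $\iota$ act on $C_S$ through the coefficients in the given basis, and put $L=\delta\iota+\iota\delta$. The image of $\iota$ lies in $\cJ C_S$, and hence so does the image of $L$. Also $L(\omega D)=(L_0\omega)D+\omega LD$. It follows that $L$ acts on $\cJ^jC_S/\cJ^{j+1}C_S$ as multiplication by $j$.

The $Qx_i$ are odd, so $(x_1,x_2)^j\subseteq\cJ^j\subseteq(x_1,x_2)^{j-2}$. The $\cJ$-adic filtration of $C_S$ is therefore complete and separated. Hence $L$ is an automorphism of the complex $\cJ C_S$. It is null-homotopic through $\iota$, so $\cJ C_S$ is acyclic.
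\end{proof}

We use the following facts about local cohomology \cite[\S3.5]{BH}. For a finitely generated $R$-module $P$, the complex
\begin{equation}\label{eq:cech}
 P\to\bigoplus_{|S|=1}P\otimes R_S\to\cdots\to\bigoplus_{|S|=\nu}P\otimes R_S,
\end{equation}
graded by $|S|$, has Artinian cohomology modules $H^i_{\lie m}(P)$. For $P=R$ these vanish when $i<\nu$.

\begin{proposition}\label{prop:finite}
Every quotient of $H^2(C)$ annihilated by $\lie m^2$ is finite dimensional over $\RR$.
\end{proposition}

\begin{proof}
Call an $R$-module \emph{small} if all its subquotients annihilated by $\lie m$ are finite dimensional. Noetherian and Artinian modules are small, and smallness passes to subquotients and extensions. It suffices to show that $H^2(C)$ is small.

Let $\check C$ be the total complex of the \v Cech double complex $(C_S^p)_{S\neq\emptyset}$, with $C^p_S$ in degree $p+|S|-1$. By Lemma \ref{lem:poincare}, it is quasi-isomorphic to the analogous complex built from the $\bar C^p\otimes R_S$. For fixed $p$, the latter is \eqref{eq:cech} for $P=\bar C^p$ with its first term removed. Its cohomology modules are thus extensions of Artinian modules by Noetherian ones. The double complex is bounded, so $H^2(\check C)$ is small.

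Now restore the terms $C_\emptyset=C$, and grade by $p+|S|$. For fixed $p$, expansion in monomials in $x$ identifies $(C_S^p)_S$ with a direct product of copies of \eqref{eq:cech} for $P=R$. So it is exact where $|S|<\nu$. Since $p\geq0$, the augmented total complex $C^+$ has no cohomology in degrees less than $\nu$. In particular $H^2(C^+)=0$, because $\nu\geq3$. The exact sequence
\[
 H^2(C^+)\to H^2(C)\to H^2(\check C)
\]
shows that $H^2(C)$ is small.
\end{proof}

\subsection{Derivations of the real numbers}

For $D\in C^2$ define $D_j\in\Theta$ by $Dx_i=\sum_jD_j(x_i)\varepsilon^j$, and let $\sigma(D)$ be the class of $(D_1,\dots,D_d)$ in $(\Theta/\widehat{\lie X})^d$. The map $\sigma$ is $R$-linear, and its target is annihilated by $\lie m^2$. By Proposition \ref{prop:finite}, $\sigma(\delta C^1)$ has finite codimension in $\sigma(C^2\cap\ker\delta)$.

If $D\in C^1$ acts on $B$ as the vector field $V\in\Theta$, then
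\[
 (\delta D)x_i=\sum_j[\rho_j,V](x_i)\,\varepsilon^j-\sum_j\rho_j(x_i)\,D\varepsilon^j .
\]
Hence $(\delta D)_j\equiv[\rho_j,V]$ modulo $\widehat{\lie X}$.

Let $\mathcal D$ be the real vector space of all $\QQ$-linear derivations $\theta:\RR\to\RR$. Each $\theta$ acts on $B$, $\Theta$ and $\Omega$ through the real coefficients. The commutator $[\theta,Q]$ is the element of $C^2$ obtained by applying $\theta$ to the coefficients of $Q$. It is a cocycle because $Q^2=0$. It depends $\RR$-linearly on $\theta$, and $[\theta,Q]_j=\theta\rho_j$.

Consequently there is a subspace $\mathcal D_0\subseteq\mathcal D$ of finite codimension with the following property. For each $\theta\in\mathcal D_0$ there is $V\in\Theta$ such that
\begin{equation}\label{eq:trivial}
 \theta Y\equiv[Y,V]\pmod{\widehat{\lie X}}
\end{equation}
for $Y=\rho_1,\dots,\rho_d$. Modulo $\widehat{\lie X}$, both sides are $B$-linear in $Y\in\widehat{\lie X}$. So \eqref{eq:trivial} holds for every $Y\in\widehat{\lie X}$.

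\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\theta\in\mathcal D_0$, and write $-V|_{t=0}=\alpha\partial_1+\beta\partial_2$. Take $Y=t_aX_a$ in \eqref{eq:trivial} and compare the terms linear in $t$, using \eqref{eq:formal}. This gives
\[
 \theta X_a-[\alpha\partial_1+\beta\partial_2,\,X_a]\in\RR[[x_1,x_2]]\,X_a .
\]
For $a=1,2$ this says that $\beta=\beta(x_2)$ and $\alpha=\alpha(x_1)$. For $a=3$ it then says that
\[
 \theta u=\alpha\,\partial_1u+\beta\,\partial_2u+(\alpha'-\beta')u .
\]
The $j$-jet of the right side depends linearly on the $(j+1)$-jets of two series in one variable. So the $j$-jets of the series $\theta u$, $\theta\in\mathcal D_0$, span a space of dimension at most $2(j+2)$.

A derivation of $\RR$ may be prescribed arbitrarily on an algebraically independent set. So $\theta\mapsto\theta u$ maps $\mathcal D$ onto $\RR[[x_1,x_2]]$. Therefore
\[
 \tfrac12(j+1)(j+2)\leq2(j+2)+\operatorname{codim}\mathcal D_0\qquad\text{for all }j,
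\]
which is absurd.
\end{proof}

\begin{remark}
Only Taylor series at the origin were used. The theorem therefore remains true if $t$ is confined to the orthant $[0,\infty)^\nu$, as in \cite{Moh26}.
\end{remark}

\section{Adiabatic groupoids}\label{sec:adiabatic}

With one parameter there is a shortcut, which applies to any Lie groupoid and also allows $K$ to be compact. It rests on the regular case, described in \cite[Section 9]{vEY}; see also \cite{Moh21,Hud}. That result states that a Lie filtration of $\mathrm AG$ by subbundles $A^i$ determines a Lie groupoid, equal to $G$ for $t\neq0$ and to the bundle of osculating groups for $t=0$. The sections of its algebroid are the $\XX\in\Gamma^\infty(\mathrm AG\times\RR)$ with $\XX_i\in\Gamma^\infty(A^i)$ for all $i$.

Let $G$ be a Hausdorff Lie groupoid over $M$. Let $0=F^0\subseteq\cdots\subseteq F^N=\Gamma^\infty(\mathrm AG)$ be finitely generated modules with $[F^i,F^j]\subseteq F^{i+j}$. Define $\XF\subseteq\Gamma^\infty(\mathrm AG\times\RR)$ as in \eqref{eq:XF}.

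\begin{proposition}
There are a Lie group $K$ and a Lie groupoid
\[
 (G\times K)\times\RR^\times\;\sqcup\;\GG_0\times\{0\},
\]
with $\GG_0$ a bundle of simply connected nilpotent groups, whose module of algebroid sections projects onto $\XF$. One may take $K$ to be either nilpotent or compact.
\end{proposition}

\begin{proof}
List generators $X_1,\dots,X_m$ of $F^1,\dots,F^{N-1}$, giving degree $i$ to those of $F^i$. Let $L$ be the free Lie algebra on letters of these degrees. Choose $K$ and a homomorphism $\varphi:L\to\lie k$ which is injective on $L^{<N}$.

The nilpotent quotient $\lie k=L/L^{\geq N}$ will do. This quotient embeds in some $\lie{sl}_d(\mathbb C)$. Injectivity is a Zariski open condition on the images of the letters, and $\lie{su}(d)$ is Zariski dense in $\lie{sl}_d(\mathbb C)$. So $K=SU(d)$ will also do.

For $i<N$ let $A^i\subseteq\mathrm AG\oplus\lie k$ be spanned by the sections $(X_\xi,\varphi(\xi))$, $\xi\in L^{\leq i}$, and let $A^N=\mathrm AG\oplus\lie k$. These are subbundles, by the choice of $\varphi$. They form a Lie filtration, because $\xi\mapsto(X_\xi,\varphi(\xi))$ preserves brackets. Finally, $\Gamma^\infty(A^i)$ projects onto $F^i$. By Taylor's formula, the adiabatic groupoid of $G\times K$ for this filtration has the required property.
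\end{proof}

\begin{remark}
Our construction with two parameters uses the embedding $h$, and we have not extended it to arbitrary Lie groupoids $G$.
\end{remark}

\end{document}
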